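# A Short Proof of the Characterization of Voter Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axis rule arranges candidates on a line so that approval ballots come close to being intervals. The Voter Deletion rule does this by minimizing the number of ballots that are not intervals. Delemazure, Dong, Peters, and Tydrichová proved that, with at least six candidates, it is the only neutral scoring rule satisfying consistency with linearity, ballot monotonicity, and resistance to cloning. We give a short, self-contained proof. It examines a single cost function, using one inequality obtained from monotonicity and one symmetry obtained from cloning. The proof needs only five candidates, and we show that the statement fails with four.

## 1 Introduction

The subject of this paper is how to order candidates on the basis of approval ballots. Ideally, every voter approves a set of consecutive candidates, as when parties lie on a left-right spectrum and voters approve those near their own position. Such an ordering rarely exists. A *scoring rule* therefore charges each ballot a cost on each ordering, and selects the orderings of least total cost. The simplest example is *Voter Deletion* (VD), which charges 1 whenever the approved candidates are not consecutive.

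Delemazure, Dong, Peters, and Tydrichová (2024) characterized VD among neutral scoring rules by three axioms. We give a simpler proof of their theorem. The task is to show that all non-interval ballots cost the same, and two observations suffice.

- *Costs depend on hulls.* Monotonicity, applied to the profile containing every ballot once, shows that the cost of a ballot is determined by the ballot and the smallest interval containing it.
- *Blocks of clones are interchangeable.* Two blocks of clones can be collapsed to single candidates, swapped, and expanded again. The rule must treat them symmetrically even if their sizes differ.

We apply the second observation three times to one configuration of four blocks. The argument works for five or more candidates, and this bound is best possible.

## 2 Related Work

The closest work is the original proof of Delemazure et al. (2024, Theorem 3 and Appendix B.2; we use the numbering of the arXiv version). We know of no other proof. It begins by bringing the cost function into a symmetric normal form. Five further lemmas then restrict the cost functions for the various numbers of candidates. Four of them each construct their own family of profiles, and two of those pass from $m$ to $m+1$ candidates. A downward induction finishes the argument.

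We rely on none of those lemmas, but several of our ideas come from them. The use of monotonicity on a fully symmetric profile is from their Lemma 2, and the normalization and the forcing of intervals by repeated ballots (Section 5.1) are also theirs. The first identity in our Lemma 3 is essentially the comparison made in their Lemma 3. Our Step 3 adapts the idea of their Lemma 5, which places two clones on opposite sides of a candidate and deletes one of them.

The savings have two sources. First, we draw an *inequality* from monotonicity. It replaces both the symmetric normal form and their Lemma 6, which is the step that requires six candidates. Second, one mirror symmetry covers all the remaining cloning arguments. As a result, we never examine a cost function for any other number of candidates.

Profiles in which all ballots can be made intervals are those with the consecutive ones property (Booth and Lueker, 1976), known in voting as the Candidate Interval domain (Elkind and Lackner, 2015). Escoffier et al. (2021) compare rules that find an axis from rankings. Clone axioms go back to Tideman (1987), and also appear in recent characterizations of other rules (Delemazure and Peters, 2024; Goto, 2026).

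## 3 Preliminaries

Fix a set $C$ of $m$ candidates. A *profile* over a non-empty set $D\subseteq C$ is a finite multiset of *ballots*, which are non-empty subsets of $D$. We write $P+Q$ for the union of two profiles, $qP$ for $q$ copies of $P$, and $H-y$ for $H\setminus\{y\}$.

An *axis* $\lhd$ is a strict linear order of the candidates, written from left to right. The *hull* of a ballot $A$ on $\lhd$ is the smallest set of consecutive candidates that contains $A$. If $A$ equals its hull, it is an *interval* of $\lhd$. The set $\operatorname{con}(P)$ consists of the axes on which all ballots of $P$ are intervals, and $P$ is *linear* if this set is non-empty. A subscript $D$ denotes restriction to $D$ of a profile, an axis, or each axis in a set. A subscript $-a$ denotes deletion of candidate $a$.

An *axis rule* $f$ assigns to every profile over every non-empty $D\subseteq C$ a non-empty set of axes on $D$ that is closed under reversal. It is a *scoring rule* if for each $D$ there are numbers $\operatorname{cost}(A,\lhd)\ge 0$ such that $f(P)$ is the set of axes minimizing
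$$\operatorname{cost}(P,\lhd)=\sum_{A\in P}\operatorname{cost}(A,\lhd).$$

> **Voter Deletion (VD).** The scoring rule in which intervals cost 0 and all other ballots cost 1.

## 4 Axioms

The four axioms are those of Delemazure et al. (2024). Two candidates are *clones* in $P$ if each ballot contains both or neither of them.

> **Neutrality.** Permuting the candidates in $P$ permutes them in the same way in $f(P)$.

> **Consistency with linearity.** If $P$ is linear, then $f(P)=\operatorname{con}(P)$.

> **Ballot monotonicity.** An axis ${\lhd}\in f(P)$ remains selected when one ballot of $P$ that is not an interval of $\lhd$ is replaced by its hull on $\lhd$.

> **Resistance to cloning.** If $a$ has a clone in $P$, then $f(P_{-a})=f(P)_{-a}$.

The two inclusions in the last equation are the two conditions of the original definition. Deleting clones one at a time gives
$$f(P_D)=f(P)_D\quad\text{whenever every candidate outside $D$ has a clone in $D$.}\tag{1}$$

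For completeness, we recall why VD satisfies the axioms.

**Proposition 1.** *VD satisfies all four axioms.*

*Proof.* The first two are immediate. Replacing a non-interval ballot by its hull on $\lhd$ lowers the cost of $\lhd$ by 1 and the cost of any axis by at most 1, which gives monotonicity.

Now let $a$ and $a'$ be clones in $P$. Deleting $a$ from the profile and from an axis never raises the cost. Inserting $a$ next to $a'$ in an axis for $P_{-a}$ gives an axis for $P$ of the same cost. So $P$ and $P_{-a}$ have the same minimum cost, and both operations take optimal axes to optimal axes. ∎

## 5 Characterization of Voter Deletion

**Theorem 1.** *Let $m\ge5$. A neutral scoring rule satisfies consistency with linearity, ballot monotonicity, and resistance to cloning if and only if it is VD.*

A rule defined on an infinite pool of candidates is covered as well, by applying the theorem to each finite set of at least five of them.

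By Proposition 1, only one direction remains. For the rest of this section, $f$ is a scoring rule satisfying the four axioms, and $\operatorname{cost}$ is its cost function for the full set $C$. Profiles are over $C$ unless stated otherwise.

### 5.1 Consistency with Linearity

Subtracting a constant from $\operatorname{cost}(A,\cdot)$ does not change $f$, so assume that its minimum is 0 for each $A$. The profile consisting of $A$ alone is linear. Hence $\operatorname{cost}(A,\lhd)$ is zero if $A$ is an interval of $\lhd$, and positive otherwise.

A linear profile $L$ thus has cost zero on $\operatorname{con}(L)$ and positive cost on the finitely many other axes. So for any profile $Q$ and all sufficiently large $q$,
$$f(qL+Q)=\operatorname*{arg\,min}_{{\lhd}\in\operatorname{con}(L)}\operatorname{cost}(Q,\lhd).\tag{2}$$

### 5.2 Monotonicity and Hulls

**Lemma 1.** *Suppose $A$ has hull $H\ne A$ on $\lhd$, and $H$ is an interval of $\lhd'$. Then $\operatorname{cost}(A,\lhd')\le\operatorname{cost}(A,\lhd)$.*

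*Proof.* Take the profile containing every ballot once. By neutrality all axes are selected, so they all have the same cost $K$. Replace $A$ by $H$, which costs nothing on either axis. By monotonicity $\lhd$ is still selected, so $K-\operatorname{cost}(A,\lhd)\le K-\operatorname{cost}(A,\lhd')$. ∎

If $A$ has hull $H$ on both axes, the lemma applies in both directions. So for $A\subsetneq H\subseteq C$ with $|A|\ge2$, we may write
$$c(A,H)>0$$
for the common cost of $A$ on all axes on which its hull is $H$. Since $C$ is an interval of every axis, the lemma also gives
$$c(A,H)\le c(A,C).\tag{3}$$

### 5.3 Clones and Mirror Profiles

Partition $C$ into *blocks* $X,Y,U,V$, of which only $V$ may be empty. Let $P$ be a profile whose ballots are unions of blocks. Its *mirror* $P^*$ is obtained by exchanging the blocks $X$ and $Y$ in every ballot. For example, $X\cup V$ becomes $Y\cup V$, while $X\cup Y$ is unchanged.

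**Lemma 2.** *Let $x\in X$, $y\in Y$, and $u\in U$. Then $f(P)$ contains an axis with $y\lhd x\lhd u$ if and only if $f(P^*)$ contains an axis with $x\lhd y\lhd u$.*

*Proof.* Let $D$ consist of $x,y,u$ and, if $V\neq\emptyset$, one member of $V$. Swapping $x$ and $y$ turns $P_D$ into $(P^*)_D$. By neutrality and (1), it turns $f(P)_D$ into $f(P^*)_D$. ∎

All our applications of this lemma use the three-ballot profile
$$L=(X\cup Y,\;\; U\cup V,\;\; X\cup Y\cup U),$$
which is its own mirror. Up to reversal, $\operatorname{con}(L)$ consists of the axes that list $X\cup Y$ first, then $U$, and then $V$, each in any order. Indeed, the first two ballots are complementary intervals, so we may assume that $X\cup Y$ is an initial segment. The third is then an interval containing the leftmost candidate, so it is an initial segment too.

We write $XYUV$ for any axis listing the blocks in that order, and likewise $YXUV$. Table 1 records the hulls that we need.

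| | $X\cup U$ | $Y\cup U$ | $X\cup V$ | $Y\cup V$ |
|---|---|---|---|---|
| $XYUV$ | $C\setminus V$ | interval | $C$ | $C\setminus X$ |
| $YXUV$ | interval | $C\setminus V$ | $C\setminus Y$ | $C$ |

*Table 1: Hulls of four ballots on the two forms of axis. The last two columns assume $V\ne\emptyset$.*

**Lemma 3.** *We have*
$$c(X\cup U,\,C\setminus V)=c(Y\cup U,\,C\setminus V),\tag{4}$$
*and, if $V\neq\emptyset$,*
$$c(X\cup V,\,C)+c(Y\cup V,\,C\setminus X)=c(X\cup V,\,C\setminus Y)+c(Y\cup V,\,C).\tag{5}$$

*Proof.* Let $Q=(X\cup U,\,Y\cup U)$ for (4), and $Q=(X\cup V,\,Y\cup V)$ for (5). By Table 1, the left side is the cost of $Q$ on $XYUV$, and the right side is its cost on $YXUV$.

Let $L'$ be $L$ together with the two ballots $X$ and $Y$. Up to reversal, $\operatorname{con}(L')$ consists of the axes of these two forms. Put $P=qL'+Q$ with $q$ large. By (2), $f(P)$ consists of the axes in $\operatorname{con}(L')$ that are cheapest for $Q$. Since $P^*=P$, Lemma 2 shows that $f(P)$ contains both forms as soon as it contains one. So the two costs are equal. ∎

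### 5.4 Proof of Theorem 1

We show in three steps that $c(A,H)$ is constant.

**Step 1: $c(A,H)$ does not depend on $A$.** Given $A\subsetneq H$ with $|A|\ge2$ and any $y\in A$, take
$$X=H\setminus A,\qquad Y=\{y\},\qquad U=A-y,\qquad V=C\setminus H.$$
Then (4) reads $c(H-y,H)=c(A,H)$. The case $A=H-x$ shows that $c(H-y,H)$ is the same for all $y\in H$. Hence $c(A,H)$ is a number $\kappa(H)$ that depends only on $H$.

**Step 2: $\kappa(H)$ is the same for all $H\ne C$.** Given $H\subsetneq C$ with $|H|\ge3$ and any $y\in H$, take $X=C\setminus H$ and $Y=\{y\}$, and split $H-y$ into non-empty sets $U$ and $V$. After cancelling $\kappa(C)$, equation (5) reads $\kappa(H)=\kappa(C-y)$. The case $H=C-x$ shows that $\kappa(C-y)$ is the same for all $y\in C$. Hence all $H\ne C$ share one value $\alpha>0$.

**Step 3: $\kappa(C)=\alpha$.** By (3) we have $\alpha\le\kappa(C)$, so every non-interval ballot costs at least $\alpha$. Take singletons $Y=\{y\}$, $U=\{u\}$, $V=\{v\}$, and let $X$ contain the other $m-3\ge2$ candidates. For large $q$, consider
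$$P=qL+(Y\cup V)\qquad\text{and}\qquad P^*=qL+(X\cup V).$$

On every axis in $\operatorname{con}(L)$, candidate $u$ separates $y$ from $v$, so $Y\cup V$ costs at least $\alpha$. Choose distinct $x,x'\in X$ and an axis of the form
$$x'\;\,y\;\,x\;\cdots\;u\;\,v,$$
where the dots stand for the rest of $X$. It lies in $\operatorname{con}(L)$, and on it $Y\cup V$ has hull $C-x'$ and cost exactly $\alpha$. By (2), this axis belongs to $f(P)$.

Lemma 2 now gives an axis in $f(P^*)\subseteq\operatorname{con}(L)$ with $x\lhd y\lhd u$. This axis starts with a member of $X$ and ends with $v$, so on it $X\cup V$ costs $\kappa(C)$. On $YXUV$, which also lies in $\operatorname{con}(L)$, the same ballot costs $\alpha$. By (2), $\kappa(C)\le\alpha$.

Thus every non-interval ballot costs $\alpha$, and $f$ agrees with VD on all profiles over $C$.

Finally, let $P$ be a profile over $D\subsetneq C$. Add the missing candidates as clones of one member of $D$, obtaining a profile $P^+$ over $C$. Applying (1) to both rules gives
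$$f(P)=f(P^+)_D=\mathrm{VD}(P^+)_D=\mathrm{VD}(P).\qquad∎$$

The fifth candidate was needed only in Step 3, to place clones on both sides of $y$. The following result, proved in Appendix A, shows that it cannot be spared.

**Proposition 2.** *For $m=4$, there is a scoring rule other than VD that satisfies all four axioms.*

## 6 Future Work

Delemazure et al. (2024) note that neutrality can be omitted when the pool of candidates is infinite, and leave its necessity open otherwise. Our proof does not settle this question, but it confines the use of neutrality to Lemmas 1 and 2. They also propose studying circular axes. Lemma 2 carries over to cyclic orders, but Lemma 1 would need a replacement, since a ballot on a circle has no canonical hull.

## References

- K. S. Booth and G. S. Lueker (1976). Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. *Journal of Computer and System Sciences* 13(3), 335–379.
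- T. Delemazure, C. Dong, D. Peters, and M. Tydrichová (2024). Comparing ways of obtaining candidate orderings from approval ballots. *Proceedings of IJCAI 2024*, 2757–2765. Full version: arXiv:2405.04525.
- T. Delemazure and D. Peters (2024). Generalizing instant runoff voting to allow indifferences. arXiv:2404.11407.
- E. Elkind and M. Lackner (2015). Structure in dichotomous preferences. *Proceedings of IJCAI 2015*, 2019–2025.
- B. Escoffier, O. Spanjaard, and M. Tydrichová (2021). Measuring nearly single-peakedness of an electorate: Some new insights. *Proceedings of ADT 2021*, 19–34.
- L. Goto (2026). Characterizing the plurality rule via clone invariance. arXiv:2608.18798.
- T. N. Tideman (1987). Independence of clones as a criterion for voting rules. *Social Choice and Welfare* 4, 185–206.

## A Four Candidates

This appendix is not needed for Theorem 1.

*Proof of Proposition 2.* Let $C=\{a,b,c,d\}$, and let $g$ be VD on proper subsets of $C$. On $C$, a ballot costs

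- 0 if it is an interval,
- 1 if it occupies positions $\{1,3\}$ or $\{2,4\}$, and
- 2 otherwise, that is, if it is a non-interval containing both ends of the axis.

Clearly $g$ is neutral and consistent with linearity.

*The rule is not VD.* The profile $(\{a,b\},\{a,c\},\{b,c,d\})$ is not linear, because deleting $d$ leaves three pairs that cannot all be adjacent. On both $abcd$ and $abdc$, the only non-interval is $\{a,c\}$, so VD selects both axes. Under $g$ they cost 1 and 2, so $abdc$ is not selected.

*Ballot monotonicity.* Replacing a non-interval $A$ by its hull $H$ on $\lhd$ lowers the cost of $\lhd$ by $\operatorname{cost}(A,\lhd)$. The cost of another axis $\lhd'$ can fall by more only if
$$\operatorname{cost}(A,\lhd)=1,\qquad \operatorname{cost}(A,\lhd')=2,\qquad \operatorname{cost}(H,\lhd')=0.$$
The first equation gives $H\ne C$. The second shows that $H$ contains both ends of $\lhd'$. So $H$ is not an interval of $\lhd'$, contradicting the third.

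*Resistance to cloning.* By Proposition 1, it suffices to show that $g(P)=\mathrm{VD}(P)$ whenever $P$ is a profile over $C$ with two clones, say $a$ and $b$. If the ballot $\{c,d\}$ does not occur, then $cabd\in\operatorname{con}(P)$, and both rules return $\operatorname{con}(P)$.

Suppose that $\{c,d\}$ does occur. The only possible ballots of size two are $\{a,b\}$ and $\{c,d\}$, so a ballot can have $g$-cost 1 only on an axis where these pairs alternate. Up to reversal and swaps within the pairs, such an axis is $acbd$. Under both rules it is strictly worse than $abcd$. Indeed, the only ballot that can be a non-interval of $abcd$ is $\{a,b,d\}$, which costs the same on both axes, while $\{c,d\}$ has positive cost on $acbd$. So neither rule selects an alternating axis. On all other axes the $g$-cost of $P$ is twice its VD-cost, and hence the two rules agree. ∎
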